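\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{algorithmic,algorithm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\eps}{\epsilon}
\newcommand{\KL}[2]{D(#1\,\|\,#2)}

\begin{document}

\title{Near-Optimal Gossip Algorithms and Lower Bounds\\ for Rank Computations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines, up to a factor of $\log\log\log n$, how many rounds of uniform gossip it takes to tell each of $n$ nodes the rank of its own value.

\smallskip

Haeupler, Mohapatra and Su \cite[PODC'18]{HMS18} showed that any one quantile can be computed in $O(\log n)$ rounds with $O(\log n)$ bit messages. For the ranks of all nodes they noted an $O(n)$ round algorithm and suggested that it cannot be improved. We prove that every algorithm needs $\Omega(n/\log n)$ rounds, and we give one that takes $O(n\log\log\log n/\log n)$ rounds. Ranks with error $\eps n$ need $\Omega(1/\eps)$ rounds for $\eps\ge n^{-0.99}$, which is tight up to a logarithmic factor. The lower bounds allow arbitrary coding and follow from a general theorem: whenever nodes must learn individual answers, $T$ rounds of gossip with $b$ bit messages are essentially no more useful than a single broadcast of $O(Tb)$ bits.

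\smallskip

We also show that the cost lies in delivering the answers. The values can be sorted in $\tilde O(\sqrt n)$ rounds, which gives the exact mode, number of distinct elements and frequency moments in that time. If a message may depend on who receives it, the complexity of exact ranks drops to $\tilde\Theta(\sqrt n)$ and that of approximate ranks to $\tilde\Theta(1/\sqrt\eps)$.
\end{abstract}

\section{Introduction}

Gossip is a standard way to aggregate data in large networks without a stable structure. Sums, averages and quantiles can all be computed by gossip in logarithmic time \cite{KDG03,HMS18}. Much less is known about what gossip cannot do. The usual lower bounds count how fast information spreads, how many bits a node must receive, or how many bits must cross a cut. For a problem with one word of input and output per node, none of these arguments goes beyond $\log n$ rounds.

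\smallskip

We work in the uniform gossip model of \cite{KDG03,HMS18}. There are $n$ nodes, which know $n$ and act in synchronous rounds. In a round a node either {\bf pushes} a message to a uniformly random other node or {\bf pulls} the message that such a node is offering. Messages have $O(\log n)$ bits and are chosen before the random partners are drawn. Local memory and computation are free. ``With high probability'' (w.h.p.) means with probability at least $1-n^{-c}$, for a constant $c\ge1$ of our choice.

\smallskip

Each node $v$ holds an $O(\log n)$ bit integer $x_v$. In the {\bf exact rank problem} the values are distinct and each $v$ must output $|\{u:x_u\le x_v\}|$. In the {\bf $\eps$-approximate rank problem} it may be off by $\eps n$. Haeupler, Mohapatra and Su solve the approximate problem in $\frac1\eps\cdot O(\log\log n+\log\frac1\eps)$ rounds \cite[Corollary 1.5]{HMS18}. For the exact problem they point out that network coding gives $O(n)$ rounds and that no $o(n)$ round algorithm is known, and they consider it likely that none exists \cite[footnote 1]{HMS18}. Our main result settles this question. Their prediction holds up to a logarithmic factor, and almost all of that factor can be saved.

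\begin{theorem}\label{thm:exact}
A uniform gossip algorithm in which each node outputs its exact rank with probability at least $2/3$ needs $\Omega(n/\log n)$ rounds, even if all values lie in $\{1,\dots,2n\}$. The exact rank problem can be solved w.h.p.\ in $O(n\log\log\log n/\log n)$ rounds, and in $O(n/\log n)$ rounds if the values are positive integers of size $O(n)$.
\end{theorem}

We are not aware of an earlier superlogarithmic lower bound, valid for all algorithms in this model, for any explicit problem with $O(\log n)$ bits of input and output per node. Approximation helps only in proportion to the error allowed.

\begin{theorem}\label{thm:approx}
Let $\frac1{4n}\le\eps\le\frac18$. A uniform gossip algorithm that solves the $\eps$-approximate rank problem w.h.p.\ needs $\Omega\big(\frac{\log(2+\eps n)}{\eps\log n}\big)$ rounds. For $\eps\ge n^{-0.99}$ this is $\Omega(1/\eps)$.
\end{theorem}

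So for these $\eps$ the algorithm of \cite{HMS18} is within a factor $O(\log\log n+\log\frac1\eps)$ of optimal. Both lower bounds come from a theorem that has nothing to do with ranks. It reduces gossip to one message from a party who knows everything.

\begin{theorem}\label{thm:broadcast}
Fix a distribution of inputs, and for each node $v$ a target $Y_v\in[0,1]$ that is a function of the whole input. Suppose that a $T$ round uniform gossip algorithm with $b$ bit messages gives each $v$ an estimate of $Y_v$, with total expected squared error $\Lambda$. Then a party who knows the whole input can broadcast one string of expected length $O(Tb)$ from which the nodes, using only their own inputs and shared randomness, obtain estimates with total expected squared error at most $\Lambda+O(Tb)$.
\end{theorem}

The network carries $nTb$ bits in $T$ rounds, yet it can hand out only $O(Tb)$ independent answers. In particular, permutation routing needs $\Omega(n/\log n)$ rounds, and so does telling each node whether its value is unique.

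\smallskip

One might suspect that ranks are expensive because gossip cannot sort. This is not so. We show that gossip simulates a step of a parallel machine with $n$ processors in $\tilde O(\sqrt n)$ rounds, as long as the results may end up at arbitrary nodes. This yields exact algorithms for the statistics studied by Su and Vu \cite{SV19}. Here values may repeat, and $f_x$ is the number of nodes holding $x$.

\begin{theorem}\label{thm:mode}
Let $g$ be an integer function with values bounded by $\poly(n)$. In $O(\sqrt n\log^3n)$ rounds of uniform gossip, w.h.p.\ every node can learn the mode and the exact value of $\sum_{x:f_x>0}g(f_x)$. The algorithm is comparison-based, and every comparison-based algorithm needs $\Omega(\sqrt n)$ rounds even to decide whether all values are distinct.
\end{theorem}

This covers the number of distinct elements and the frequency moments $F_p=\sum_xf_x^p$ for constant integers $p$. The algorithm of \cite{SV19} takes $\tilde O(\eps^{-2}n^{1-2/p})$ rounds on general inputs and returns a $(1\pm\eps)$-approximation of $F_p$. For $p>4$ ours is both exact and polynomially faster.

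\smallskip

Finally we consider {\bf two-way gossip}, in which a node and its random partner hold a conversation of $O(\log n)$ bits, so that each can adapt what it says to the other. This gives a quadratic speedup, and no more.

\begin{theorem}\label{thm:twoway}
Let $\frac1{4n}\le\eps\le\frac18$. Two-way gossip solves the $\eps$-approximate rank problem w.h.p.\ in $O(\eps^{-1/2}\log^3n)$ rounds, and it needs $\Omega\big(\sqrt{\log(2+\eps n)/(\eps\log n)}\big)$ rounds to do so. In particular, exact ranks take $\tilde\Theta(\sqrt n)$ rounds.
\end{theorem}

Two gaps should be stated. For general values we do not know whether the factor $\log\log\log n$ in Theorem~\ref{thm:exact} is needed. Also, the lower bound in Theorem~\ref{thm:mode}, unlike all our others, holds only for a restricted class of algorithms.

\paragraph{Technical Summary.}
Our algorithms stop treating the nodes as the processors. Each processor is a token that performs a random walk. To let one token read another, we leave about $\sqrt n$ copies of every token at random nodes, and the reader walks until it finds the copy it wants. This lets us run a sorting network. The sorted list is then compressed to $O(\log\log\log n)$ bits per node, in a form from which each node can still recover its rank, and is broadcast by network coding.

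\smallskip

For the lower bound, it is tempting to say that a node hears $T$ random messages, each of which concerns it with probability $1/n$. But a coded message can serve many receivers at once if they hold suitable side information, as in index coding and coded caching \cite{BBJK11,MN14}. In gossip every node collects different side information, and the network can learn what that is and adapt later messages to it.

\smallskip

We compare each node with an outside observer who listens to random nodes and has no influence on the execution. All that the observer hears fits into $O(Tb)$ bits, so it says little about the contacts of a typical node. Going from the last round to the first, we replace what each node heard by what the observer heard. Done directly, this loses the square root of an information term in each round and proves nothing beyond $T\approx\sqrt n$. The remedy is to let the observer take \emph{two} samples per round and to let each node average its output over all $2^T$ ways of choosing between them. Averaging lowers the squared error by half a variance in each round, which cancels the square root loss. What remains is linear in the information and telescopes over the rounds.

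\paragraph{Related Work}
Gossip goes back to Demers et al.~\cite{DGH87}, and the spreading of one message was analyzed in \cite{FG85,Pit87,KSSV00}. Many messages can be spread at the optimal rate by network coding \cite{Hae16}. Kempe, Dobra and Gehrke \cite{KDG03} computed sums and quantiles. The quantile algorithms of \cite{HMS18} were made robust against adversaries in \cite{HKRS25}. Su and Vu \cite{SV19} compute $\sum_x g(f_x)$ in well-connected \textsf{CONGEST} networks by running a sorting network. We use the same reduction to sorting, but their routing needs fixed links.

Estimating one's own rank is known as distributed slicing in peer-to-peer systems \cite{JK06,FGJKR07} and has recently been studied for robust statistics \cite{VCC25}. Giakkoupis, Kermarrec and Woelfel \cite{GKW13} observe that the swapping protocol of \cite{JK06} needs $\Omega(n)$ rounds to sort with uniform partners, and they prove an $O(\log^2n)$ bound for partners drawn from a power law. These works analyze particular protocols.

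Several of our ingredients have a history. Meeting through $\sqrt n$ copies and $\sqrt n$ queries is the idea of distributed match-making \cite{MV88}, and token splitting appears in \cite{HMS18}. Our compressed list is a monotone minimal perfect hash function. Its size bound is due to Belazzougui, Boldi, Pagh and Vigna \cite{BBPV09} and is optimal \cite{AFK23,Kos24}. We include a construction only to show that tokens can carry it out. In the lower bound, controlling the bias of an adaptive choice by mutual information follows Russo and Zou \cite{RZ16}. The use of a negative variance term is in the spirit of offset complexities in learning theory \cite{LRS15}, and Lemma~\ref{lem:share} is a relative of the inequality of Carlen, Lieb and Loss for permutations \cite{CLL06}.

\section{The Token Algorithm}\label{sec:token}

Throughout, $n$ is sufficiently large and a \emph{word} has $O(\log n)$ bits. The known results that we use are listed in Appendix~\ref{apx:tools}.

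Let $N$ be the power of two with $2n\le N<4n$. A \emph{register program} acts on $N$ registers of one word each. Initially $n$ registers hold the input values, in arbitrary order, and the others are empty. We treat an empty register as holding $\infty$. In one \emph{step}, every register $i$ selects a register $j$ based on its own content, and replaces its content by a function of the old contents of $i$ and $j$. Both rules may depend arbitrarily on $n$, $i$ and the number of the step. Many registers may select the same $j$.

\begin{theorem}\label{thm:sim}
A register program with $1\le R\le\poly(n)$ steps can be executed w.h.p.\ in $O(R\sqrt n\log^2n)$ rounds of uniform gossip. At the end, the index and content of each register are held by some node.
\end{theorem}

Each register is represented by a \emph{token} that carries its index and content. In a \emph{hop}, every node pushes each token it hosts, one per round, so each token moves to an independent uniformly random other node. The number of tokens landing on a node is a sum of independent indicators with mean at most $N/(n-1)\le5$. By the Chernoff bound there is a $\lambda=\Theta(\log n)$ such that w.h.p.\ no node hosts more than $\lambda$ tokens after any of $\poly(n)$ hops. We allot $2\lambda$ rounds to each hop.

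\subsection{Phase I: Loading the Registers}

\begin{lemma}\label{lem:load}
W.h.p.\ the $N$ tokens can be created and loaded with the input in $O(\log^2n)$ rounds.
\end{lemma}
\begin{proof}
The nodes draw random tags of $O(\log n)$ bits and spread the smallest. Its owner creates one token labeled with the interval $[1,N]$. Before each of the next $\log_2N$ hops, every token splits into two that carry the halves of its interval. This gives one empty token for each index.

From then on, a node that has not yet stored its value does so as soon as it hosts an empty token. While $v$ is still waiting, more than $n$ tokens are empty and none of them is at $v$. The next hop brings one of them to $v$ with probability at least $1-1/e$. So $O(\log n)$ further hops suffice w.h.p.
\end{proof}

\subsection{Phase II: Executing a Step}

\begin{algorithm}[H]
\begin{algorithmic}[1]
\STATE $r\leftarrow\lceil\sqrt n\rceil$. Discard all stored copies.
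\FOR{$k=1,\dots,\lambda$}
\STATE For $r$ rounds, offer a copy of the $k$-th hosted token (if any), pull, and store the copy received.
\ENDFOR
\FOR{$\Theta(\sqrt n\log n)$ hops}
\STATE Update each hosted token that is not yet updated and whose selected register has a copy at $v$.
\STATE Perform a hop.
\ENDFOR
\end{algorithmic}
\caption{\texttt{STEP}($v$)}\label{alg:step}
\end{algorithm}

\begin{lemma}\label{lem:step}
Algorithm~\ref{alg:step} takes $O(\sqrt n\log^2n)$ rounds and w.h.p.\ executes one step correctly.
\end{lemma}
\begin{proof}
The round count is immediate. Fix a register $j$. Each node other than its host obtains a copy of it, independently, with probability $1-(1-\frac1{n-1})^r\ge\frac r{2(n-1)}$. So w.h.p.\ every register has copies at $r/4$ or more nodes. Given this, each hop takes a token to a copy of its selected register with probability at least $\frac{r/4-1}{n-1}=\Omega(1/\sqrt n)$, whatever happened before. Hence w.h.p.\ all tokens are updated. The copies were made before any update, so all updates use the old contents.
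\end{proof}

Theorem~\ref{thm:sim} follows from the two lemmas and a union bound over the steps.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:mode}]
A layer of a sorting network is one step, so the registers can be sorted in $O(\log n)$ steps. Each register then checks whether its predecessor holds the same value $x$. If not, it finds the last register holding $x$ by binary search and thus learns $f_x$. Another $\log_2N$ steps along a binary tree bring $\sum_x g(f_x)$ and a value of largest frequency to register~$1$, whose host spreads them. The program has $O(\log n)$ steps, and it only copies and compares values.
\end{proof}

\section{Exact Rank Computation}\label{sec:exact}

We view the values as strings of $w=\Theta(\log n)$ bits and let $\ell=\lceil\log_2w\rceil$.

\begin{algorithm}[H]
\begin{algorithmic}[1]
\STATE\label{line:sort} Sort the values, and divide the sorted list into blocks of $w$ consecutive values.
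\STATE\label{line:describe} For each block, compute its smallest value and the description given by Lemma~\ref{lem:hash}.
\STATE\label{line:spread} Send these data to all nodes.
\STATE Each node finds its block from the smallest values, and its rank in the block from the description.
\end{algorithmic}
\caption{Exact Rank Computation}\label{alg:exact}
\end{algorithm}

\begin{lemma}[after \cite{BBPV09}]\label{lem:hash}
Every set $S\subseteq\{0,1\}^w$ with $|S|\le w$ has a description of $O(w\log\ell)$ bits which, together with any $x\in S$, determines the rank of $x$ in $S$. It can be computed from $S$ with $O(w)$ words of memory and $n^{o(1)}$ operations, where an operation is a memory access or a fixed function of $O(1)$ words.
\end{lemma}
\begin{proof}
Go through the prefixes of the elements of $S$ from longest to shortest. Whenever at least $\ell$ unassigned elements extend a prefix $p$, \emph{mark} $p$ and assign them to it. At the end mark the empty prefix and assign it whatever is left. Then at most $w/\ell+1$ prefixes are marked, and each element is assigned to its longest marked prefix. At most $2\ell$ elements are assigned to $p$, since each of $p0$ and $p1$ left fewer than $\ell$ unassigned. For each marked $p$ we record three items.

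The first is the length $k$ of $p$, a prime $\pi$, and $p\bmod\pi$. We choose $\pi$ to divide none of the nonzero differences between $p$ and the $k$ bit prefixes of elements of $S$. The product of these differences is below $2^{w^2}$ in absolute value, so one of the first $w^2$ primes works. This item has $O(\ell)$ bits and lets every $x\in S$ decide whether it extends $p$.

The second is the interval $I_p$ of the ranks in $S$ of the elements extending $p$, which also takes $O(\ell)$ bits. The ranks of the elements assigned to $p$ are those in $I_p$ that lie in no $I_{p'}$ for a longer marked prefix $p'$.

The third tells each element its position among those assigned to $p$. Fix a family $\mathcal H$ of functions $\{0,1\}^w\to\{1,\dots,2\ell\}$ such that for any $j\le2\ell$ distinct strings $y_1,\dots,y_j$ some $h\in\mathcal H$ has $h(y_i)=i$ for all $i$. A family of $4\ell w(2\ell)^{2\ell}$ random functions fails with probability at most $2^{2\ell w+1}e^{-4\ell w}<1$, so a family of this size exists, and all nodes use the lexicographically first one. We record the index of a function that works for the elements assigned to $p$, listed in increasing order. This takes $O(\ell\log\ell)$ bits.

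The three items determine the rank of $x$, and their total length is $(w/\ell+1)\cdot O(\ell\log\ell)=O(w\log\ell)$. They are found by looping over prefix lengths, elements, primes and members of $\mathcal H$. This takes $\poly(w)\cdot|\mathcal H|=n^{o(1)}$ operations, as $\ell=O(\log\log n)$.
\end{proof}

The steps are implemented as follows.

{\bf Steps \ref{line:sort} and \ref{line:describe}}: These form a register program. After sorting, the $w$ registers of a block serve as the memory for Lemma~\ref{lem:hash}, and the first of them also serves as the processor. (The last block is padded with empty registers.) A memory read is one step. A write is one step in which all registers of the block read the processor. By Theorem~\ref{thm:sim} this takes $n^{1/2+o(1)}$ rounds.

{\bf Step \ref{line:spread}}: Each block yields $O(\log\ell)$ words. So there are $W=O(n\log\log\log n/\log n)$ words in all, each with a known number and held by some node. We spread them by network coding in batches of $\lceil\log n\rceil$ words, so that a coefficient vector fits into a message. A batch takes $O(\log n)$ rounds w.h.p., for a total of $O(W)$.

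\paragraph{Correctness:} A node that has rank $j$ in the $i$-th block has rank $(i-1)w+j$, and it can compute $i$ and $j$ from the data of Step~\ref{line:spread}. This proves the general upper bound in Theorem~\ref{thm:exact}.

If the values are positive integers of size $O(n)$, we spread the characteristic vector of the set of values instead. It consists of $O(n/\log n)$ words of $\lceil\log n\rceil$ bits. Register $j$ builds the $j$-th word in $O(\log n)$ steps, by a binary search and a short scan of the sorted list. So $O(n/\log n)$ rounds suffice.

\section{A Lower Bound}\label{sec:lower}

We prove Theorem~\ref{thm:broadcast} in a more generous model, which will also cover two-way gossip. Entropy $H$, mutual information $I$ and divergence $D$ are measured in nats.

A \emph{posting process} has a random input $X$ with finite range, which determines the inputs $x_v$, and runs for $T$ rounds. In round $t$ every node $u$ first makes a \emph{post} $m_t(u)$, a string from a fixed prefix-free set. The post may be any function of $X$ and of all contacts of earlier rounds. Then every $u$ draws an independent uniform \emph{contact} $c_t(u)\ne u$, and we write $C_t=(c_t(u))_u$. The \emph{neighborhood} of $v$ is
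\[
N_t(v)=\big(c_t(v),\ \{u:c_t(u)=v\}\big).
\]
For a possible neighborhood $A$, let $o_t(A)$ consist of $A$ and the round $t$ posts of the nodes named in it. Node $v$ observes $o_t(N_t(v))$, and at the end it outputs
\[
\hat Y_v=f_v\big(x_v,o_1(N_1(v)),\dots,o_T(N_T(v))\big)\in[0,1].
\]
We extend $f_v$ arbitrarily, with values in $[0,1]$, to observations that cannot occur. The \emph{volume} of the process is $L=\frac1n\sum_{t,u}\E|m_t(u)|$.

A gossip algorithm with $b$ bit messages becomes a posting process of volume $O(Tb)$ once its coins are fixed: a node posts whether it pushes, what it pushes, and what it offers. By averaging, the coins can be fixed without increasing the total expected squared error. So the next theorem implies Theorem~\ref{thm:broadcast}, even if the nodes have identifiers and shared randomness and learn who their partners are.

\begin{theorem}\label{thm:post}
Consider a posting process of volume $L$ on $n\ge3$ nodes, and let the targets $Y_v\in[0,1]$ be functions of $X$. There are a random variable $Z$ with $I(X;Z)\le5L$ and functions $d_v$ such that
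\[
\sum_v\E\big(d_v(x_v,Z)-Y_v\big)^2\le\sum_v\E\big(\hat Y_v-Y_v\big)^2+160L .
\]
Here $Z$ consists of randomness independent of $X$ and a string of expected length at most $7L$.
\end{theorem}

\subsection{From Gossip to a Single Broadcast}

The first lemma says that a bias in the contacts is divided among the nodes. Let $Q$ be the law of the contact vector of one round, and $Q_v$ the law of the neighborhood of $v$.

\begin{lemma}\label{lem:share}
Let $P$ be any law on contact vectors, and let $P_v$ be the law of the neighborhood of $v$ under $P$. Then $\sum_v\KL{P_v}{Q_v}\le4\KL PQ$.
\end{lemma}
\begin{proof}
Let $\phi_{v,u}(a)=a$ if $v=u$, and let $\phi_{v,u}(a)=\mathbf 1[a=v]$ otherwise. The neighborhood of $v$ carries the same information as $(\phi_{v,u}(c(u)))_u$, and under $Q$ these coordinates are independent.

First fix $u$. Let $p$ be a law on the $m=n-1$ other nodes, let $\mu$ be the uniform one, and write $\phi p$ for the image of $p$ under $\phi$. Then
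\[
\sum_v\KL{\phi_{v,u}p}{\phi_{v,u}\mu}=2\KL p\mu+\sum_{v\ne u}(1-p_v)\ln\frac{1-p_v}{1-1/m}.
\]
Using $\ln y\le y-1$ and $\sum_{v\neq u}(p_v-1/m)=0$, the last sum is at most $\|p-\mu\|_2^2/(1-1/m)\le2\|p-\mu\|_2^2$. Since $\|p-\mu\|_\infty\le\frac12\|p-\mu\|_1$, Pinsker's inequality gives $\|p-\mu\|_2^2\le\frac12\|p-\mu\|_1^2\le\KL p\mu$. Hence
\begin{equation}\label{eq:one}
\sum_v\KL{\phi_{v,u}p}{\phi_{v,u}\mu}\le4\KL p\mu .
\end{equation}

Now order the nodes, let $p^u$ be the conditional law of $c(u)$ under $P$ given $(c(u'))_{u'<u}$, and let $\mu^u$ be uniform on the nodes other than $u$. Expand $\KL{P_v}{Q_v}$ by the chain rule. By convexity, conditioning on all of $(c(u'))_{u'<u}$ can only increase the $u$-th term, so
\[
\KL{P_v}{Q_v}\le\sum_u\E_P\,\KL{\phi_{v,u}p^u}{\phi_{v,u}\mu^u}.
\]
Sum over $v$, apply \eqref{eq:one}, and use $\sum_u\E_P\KL{p^u}{\mu^u}=\KL PQ$.
\end{proof}

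The second lemma says that two fresh samples, averaged, are nearly as good as one biased sample. It matters that the loss is linear in the divergence.

\begin{lemma}\label{lem:two}
Let $p,q$ be laws on a finite set, let $g$ map this set to $[0,1]$, and let $y\in[0,1]$. If $A^0,A^1$ are independent with law $q$, then
\[
\E\Big(\frac{g(A^0)+g(A^1)}2-y\Big)^2\le\E_p(g-y)^2+8\KL pq .
\]
\end{lemma}
\begin{proof}
Let $\psi=(g-y)^2$. The left side equals $\E_q\psi-\frac12\Var_qg$. Since $|\psi(a)-\psi(a')|\le2|g(a)-g(a')|$, we have $\Var_q\psi\le4\Var_qg$. Let $\xi=(\E_q\psi-\psi)/8$, so that $\E_q\xi=0$ and $|\xi|\le1$. The variational inequality and $e^\xi\le1+\xi+\xi^2$ give
\[
\E_p\xi\le\KL pq+\ln\E_qe^\xi\le\KL pq+\E_q\xi^2\le\KL pq+\tfrac1{16}\Var_qg .
\]
Multiplying by $8$ yields $\E_q\psi-\frac12\Var_qg\le\E_p\psi+8\KL pq$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:post}]
{\bf The broadcast.} A \emph{probe} is a triple $\omega=(a,a',S)$. Here $(a,a')$ is a uniform ordered pair of distinct nodes, and $S$ is an independent set of nodes that contains each node independently with probability $\frac1{n-1}$. For a node $v$, let $A(v,\omega)$ be $(a,S\setminus\{v\})$ if $a\ne v$, and $(a',S\setminus\{v\})$ otherwise. For every $v$, the law of $A(v,\omega)$ is exactly $Q_v$.

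Draw probes $\omega_t^0,\omega_t^1$ for $t=1,\dots,T$, independently of each other, of $X$, and of all contacts. They have no effect on the process. Let $Z_t$ consist of the two probes of round $t$ and the round $t$ posts of all nodes named in them. Let $Z=(Z_1,\dots,Z_T)$ and $Z_{>t}=(Z_{t+1},\dots,Z_T)$.

A probe names a given node $\frac2n+\frac1{n-1}\le\frac{3.5}n$ times in expectation. So the posts in $Z$ have expected total length at most $7L$. Given the probes, their concatenation ranges over a prefix-free set, and so has entropy at most $7L\ln2\le5L$. The probes are independent of $(X,C_1,\dots,C_T)$. Therefore
\begin{equation}\label{eq:info}
I(X;Z)+I(C_1,\dots,C_T;Z\mid X)=I(X,C_1,\dots,C_T;Z)\le5L .
\end{equation}

{\bf The hybrids.} Let $G_t^v$ be the output of $v$ when it keeps its real observations up to round $t$ and uses the probes afterwards, averaged over the choices of probes:
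\[
G_t^v=2^{t-T}\!\!\sum_{\sigma_{t+1},\dots,\sigma_T\in\{0,1\}}\!\!
f_v\Big(x_v,\ \big(o_s(N_s(v))\big)_{s\le t},\ \big(o_s(A(v,\omega_s^{\sigma_s}))\big)_{s>t}\Big).
\]
All posts here are those of the real execution. We have $G_T^v=\hat Y_v$, while $G_0^v$ is a function of $x_v$ and $Z$, which we take as $d_v$. Let $\Lambda_t=\sum_v\E(G_t^v-Y_v)^2$. We must show that $\Lambda_0\le\Lambda_T+160L$.

{\bf One round.} Fix $t\ge1$, let $F_t=(X,C_1,\dots,C_{t-1})$, and condition on $(F_t,Z_{>t})$. This fixes the targets, the real observations before round $t$, all posts of round $t$, and the probe observations after round $t$. Hence it fixes, for each $v$, a function $g_v$ from neighborhoods to $[0,1]$ such that
\[
G_t^v=g_v(N_t(v)),\qquad G_{t-1}^v=\tfrac12\big(g_v(A(v,\omega_t^0))+g_v(A(v,\omega_t^1))\big).
\]
The pair $(F_t,Z_{>t})$ is a function of $X$, the contacts and the later probes. So under the conditioning, $A(v,\omega_t^0)$ and $A(v,\omega_t^1)$ are still independent with law $Q_v$. The real contacts $C_t$ have some conditional law $P$, which may differ from $Q$ because later posts depend on them. Apply Lemma~\ref{lem:two} to each $v$ with $p=P_v$ and $q=Q_v$, sum using Lemma~\ref{lem:share}, and take expectations. Since $C_t$ is independent of $F_t$ and has law $Q$,
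\[
\Lambda_{t-1}-\Lambda_t\le32\,\E\KL PQ=32\,I(C_t;Z_{>t}\mid F_t)\le32\,I(C_t;Z\mid F_t).
\]
By the chain rule, $\sum_tI(C_t;Z\mid F_t)=I(C_1,\dots,C_T;Z\mid X)$, and this is at most $5L$ by \eqref{eq:info}.
\end{proof}

\begin{corollary}\label{cor:bits}
Suppose that $k$ nodes have fixed inputs, and that their targets are independent uniform bits. If each of them learns its target with probability at least $2/3$, then $L\ge k/5850$.
\end{corollary}
\begin{proof}
Let these nodes output $1/3$ for the guess $0$ and $2/3$ for the guess $1$. Give all other nodes target and output $0$. The total squared error is at most $k(\frac23\cdot\frac19+\frac13\cdot\frac49)=\frac k4-\frac k{36}$.

Take $Z$ from Theorem~\ref{thm:post}, and for each of the $k$ nodes let $p_v=\Pr(Y_v=1\mid Z)$. As $x_v$ is fixed, the error of $d_v$ is at least $\E\,p_v(1-p_v)=\frac14-\E(p_v-\frac12)^2\ge\frac14-\frac12I(Y_v;Z)$, by Pinsker's inequality. The targets are independent, so $\sum_vI(Y_v;Z)\le I(X;Z)\le5L$. Hence $\frac k4-\frac52L\le\frac k4-\frac k{36}+160L$.
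\end{proof}

The corollary remains valid for randomized algorithms whose volume is at most $L$ for every choice of coins, since the proof only uses the total error. It gives the bound $\Omega(n/\log n)$ for routing one bit to each of $\lfloor n/2\rfloor$ fixed nodes. It does the same for uniqueness: give $\lfloor n/2\rfloor$ nodes fixed values, and duplicate each of these values at another node with probability $1/2$.

\subsection{Exact and Approximate Ranks}\label{sec:ranks}

Let $1\le s\le n/2$ and $K=\lfloor n/2s\rfloor$. Identify the triples in $\{1,\dots,K\}\times\{0,\dots,s\}^2$ with the integers $1,\dots,K(s+1)^2$ in lexicographic order. Draw $\theta_1,\dots,\theta_K$ independently and uniformly from $\{0,\dots,s\}$. For each $i\le K$ there are $s$ \emph{query nodes} with the fixed values $(i,1,0),\dots,(i,s,0)$, and $s$ \emph{data nodes} with the values $(i,\theta_i,1),\dots,(i,\theta_i,s)$. The remaining nodes receive the next larger integers. The query node with value $(i,j,0)$ has rank
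\begin{equation}\label{eq:rank}
2s(i-1)+j+s\,Y_{i,j},\qquad\text{where }Y_{i,j}=\mathbf 1[\theta_i<j].
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:exact}]
Take $s=1$. All values are at most $n+2K\le2n$. The bits $Y_{i,1}$ are independent and uniform, and by \eqref{eq:rank} a query node that knows its rank knows its bit. Corollary~\ref{cor:bits} gives $L=\Omega(n)$, while $L=O(T\log n)$.
\end{proof}

When all nodes have to be right, the same input forces more than one bit for each $i$.

\begin{lemma}\label{lem:approx}
Let $\frac1{4n}\le\eps\le\frac18$ and $s=\lfloor2\eps n\rfloor+1$. If the query nodes of a posting process output bits $\hat Y_{i,j}$ with $\sum_{i,j}\Pr(\hat Y_{i,j}\ne Y_{i,j})\le1$, then $L=\Omega(\frac1\eps\log(2+\eps n))$.
\end{lemma}
\begin{proof}
Give the other nodes target and output $0$. Theorem~\ref{thm:post} yields $Z$ and estimates of the $Y_{i,j}$ that depend only on $Z$ and have total squared error at most $1+160L$. Round them to bits $\tilde Y_{i,j}$. A wrong bit has squared error at least $1/4$ before rounding, so the expected number of wrong bits is at most $4+640L$. Since $\theta_i=s-\sum_jY_{i,j}$, the integers $\Delta_i=\theta_i-(s-\sum_j\tilde Y_{i,j})$ satisfy $\sum_i\E|\Delta_i|\le4+640L$.

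Comparing with the law proportional to $e^{-2|k|}$ on the integers shows that
\[
H(\Delta_i)\le2\E|\Delta_i|+\ln\sum_{k\in\mathbb Z}e^{-2|k|}\le2\E|\Delta_i|+0.3 .
\]
As $Z$ and $\Delta_i$ determine $\theta_i$,
\[
K\ln(s+1)=H(\theta_1,\dots,\theta_K)\le I(X;Z)+\sum_iH(\Delta_i)\le1285L+8+0.3K .
\]
Now $0.3\le\frac12\ln(s+1)$, and $K\ln(s+1)\ge\ln(Ks)\ge\ln(n/4)$ tends to infinity. Hence $L=\Omega(K\ln(s+1))$. Finally, $s\le6\eps n$ gives $K\ge\frac n{4s}\ge\frac1{24\eps}$, and $s+1\ge\max(2,1+2\eps n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Since $s>2\eps n$, an $\eps$-approximate rank determines $Y_{i,j}$ by \eqref{eq:rank}. Each node errs with probability at most $1/n$, so the coins can be fixed so that Lemma~\ref{lem:approx} applies. Again $L=O(T\log n)$.
\end{proof}

\subsection{Comparison-Based Algorithms}

An algorithm is \emph{comparison-based} if it treats values as opaque items. A node can only copy and compare the values it holds, namely its own and those it has received. A message carries $O(1)$ values along with ordinary bits.

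\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:mode}]
Suppose that node $1$ decides distinctness with probability at least $2/3$ after $T\ge1$ rounds. Run the algorithm on the input $x_v=v$, and say that an index $i<n$ \emph{meets} if some node comes to hold both $i$ and $i+1$. If $i$ does not meet, then changing $x_{i+1}$ to $i$ alters no comparison, and so alters no output. Hence every index meets with probability at least $1/3$.

At most $n$ messages are delivered per round, so only $O(T\sqrt n)$ values ever have more than $\sqrt n$ holders. These account for $O(T\sqrt n)$ indices. Any other index $i$ that meets does so in a round at whose start $i$ and $i+1$ have disjoint sets of at most $\sqrt n$ holders each. In that round a message carrying one of the two values either reaches a holder of the other, or reaches the same node as one of the at most $2\sqrt n$ messages prepared with the other.

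A prepared message reaches a given node with probability at most $\frac1{n-1}$. Two messages prepared by different nodes both reach it with probability at most $\frac1{(n-1)^2}$. So for a given message and index the event above has probability $O(1/\sqrt n)$. At most $2n$ messages are prepared per round, and each concerns $O(1)$ indices. Thus the expected number of indices that meet is $O(T\sqrt n)$, and it is also at least $(n-1)/3$.
\end{proof}

\section{Two-Way Gossip}\label{sec:twoway}

In a round of two-way gossip every node calls a uniformly random other node, and the two exchange $O(\log n)$ bits in any order. What a node says may depend on what it knew at the start of the round, on its partner, and on that conversation so far. We now prove Theorem~\ref{thm:twoway}.

\subsection{The Lower Bound}

Fix the coins, and let each node post its input together with the partners, directions and transcripts of all its earlier calls. From its own past and the post of a partner, a node can compute their whole conversation. So this posting process determines the outputs of the algorithm. There are $n$ calls per round, so the average post has $O(T\log n)$ bits and $L=O(T^2\log n)$. As in the proof of Theorem~\ref{thm:approx}, Lemma~\ref{lem:approx} gives $T^2\log n=\Omega(\frac1\eps\log(2+\eps n))$, which is the claimed bound.

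\subsection{The Algorithm}

The main tool evaluates $K$ counters in about $\sqrt K$ rounds.

\begin{lemma}\label{lem:count}
Suppose that each node has a bit and one of $K\le n+1$ labels. In $O(\sqrt K\log^2n)$ rounds of two-way gossip, w.h.p.\ every node learns how many nodes have its label and the bit $1$.
\end{lemma}
\begin{proof}
Let $q=\lceil\sqrt K\rceil$ and write the labels as pairs $(i,j)\in\{1,\dots,q\}^2$. Every node joins one of $2q$ groups $A_1,\dots,A_q,B_1,\dots,B_q$ at random. W.h.p.\ all groups have size between $\frac n{4q}$ and $\frac nq$. A called node first announces its group. In a \emph{phase} of $O(q\log n)$ rounds, w.h.p.\ every node calls every group at least $c\log n$ times, for a constant $c$ of our choice. Given the groups that are called, the partners are independent and uniform among the members other than the caller.

In the first phase, each node with label $(i,j)$ and bit $1$ deposits a unit for counter $(i,j)$ at the first member of $A_i$ that it calls. It remains to add up, inside $A_i$, the deposits for each of the $q$ counters $(i,j)$.

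Two phases simulate one round of push gossip inside $A_i$ for all counters at once. A member of $A_i$ hands its message for counter $(i,j)$ to the first member of $B_j$ that it calls. Each member of $B_j$ receives at most $4$ messages from $A_i$ in expectation, and hence $O(\log n)$ w.h.p. In the next phase it forwards them on separate calls to $A_i$. So every message reaches an independent uniform member of $A_i$.

In $O(\log n)$ simulated rounds, each $A_i$ elects a leader by random tags and runs Push-Sum for each counter with relative error $\frac1{4n}$. Rounding gives the exact counts. In a last phase, each node with label $(i,j)$ asks a member of $A_i$ for that counter.
\end{proof}

We now refine the ranks one bit at a time. Let $h=\max(1,\lfloor\eps n\rfloor)$, and view the values as strings of $w=O(\log n)$ bits, most significant first.

\begin{algorithm}[H]
\begin{algorithmic}[1]
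\STATE $r_v\leftarrow0$, $k_v\leftarrow n$. Node $v$ is \emph{active} as long as $k_v>h$.
\FOR{$t=1,\dots,w$}
\STATE Take the label $\lfloor r_v/h\rfloor$. Take the bit $1$ if and only if $v$ is active and the $t$-th bit of $x_v$ is $0$.
\STATE Obtain the count $z$ from Lemma~\ref{lem:count}.
\STATE If $v$ is active: set $k_v\leftarrow z$ if the $t$-th bit of $x_v$ is $0$, and otherwise $r_v\leftarrow r_v+z$, $k_v\leftarrow k_v-z$.
\ENDFOR
\STATE Output $r_v+1$.
\end{algorithmic}
\caption{\texttt{TWO-WAY-RANK}($v$)}
\end{algorithm}

\paragraph{Correctness:}
We claim that if $v$ has been active in $t$ iterations, then the values that share the first $t$ bits of $x_v$ have the ranks $r_v+1,\dots,r_v+k_v$. This holds for $t=0$. Active nodes with equal prefixes have equal labels. Active nodes with different prefixes have disjoint rank intervals of length more than $h$, and hence different labels. So $z$ counts exactly the values that extend the current prefix of $x_v$ by a $0$, and the claim is preserved.

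The values are distinct, so $k_v\le h$ at the end, and the output is off by at most $h-1\le\eps n$. There are $\lfloor n/h\rfloor+1=O(1/\eps)$ labels, so the algorithm takes $O(\eps^{-1/2}\log^3n)$ rounds. This completes the proof of Theorem~\ref{thm:twoway}.

\appendix

\section{Tools}\label{apx:tools}

Besides the Chernoff bound and the chain rules for divergence and mutual information, we use the following known results.

\begin{lemma}[Rumor spreading \cite{FG85,Pit87}]
Push gossip on $m$ nodes brings a message to all nodes in $O(\log m+\log\frac1\delta)$ rounds with probability $1-\delta$. The same holds for the minimum of the nodes' tags, if each node pushes the smallest tag it has seen.
\end{lemma}

\begin{lemma}[Network coding \cite{Hae16}]
Suppose that each of $k$ numbered words is known to at least one node. Push gossip with random linear network coding over $\mathbb F_2$ brings all of them to all nodes in $O(k+\log n)$ rounds w.h.p. A message consists of one word and $k$ coefficient bits.
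\end{lemma}

\begin{lemma}[Push-Sum \cite{KDG03}]
Suppose that $m$ nodes hold nonnegative integers, one node is distinguished, and in each round every node pushes to a uniformly random one of the $m$ nodes. After $O(\log m+\log\frac1\eta+\log\frac1\delta)$ rounds, with probability $1-\delta$ every node knows the sum up to relative error $\eta$.
\end{lemma}

Push-Sum only halves and adds numbers. So for inputs of size $\poly(n)$, its messages can be written exactly with $O(\log n)$ bits during $O(\log n)$ rounds.

\begin{lemma}[Sorting networks \cite{AKS83}]
There is a sorting network on $N$ inputs that consists of $O(\log N)$ layers of disjoint comparators.
\end{lemma}

\begin{lemma}[Pinsker's inequality and the variational inequality]
For laws $p,q$ on a finite set and any real function $\xi$ on that set, $\|p-q\|_1^2\le2\KL pq$ and $\E_p\xi\le\KL pq+\ln\E_qe^\xi$.
\end{lemma}

\end{document}
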